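\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}

\title{COARSENING AND SELECTION OF THE JAM FLOW\\
IN THE SIMPLEST MODEL FOR QUEUE DYNAMICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sugiyama and Yamada found an exact jam solution of the Optimal Velocity model
with a step function by assuming infinitely wide clusters. We prove that random
initial data with a bounded density evolve toward this situation. In a long
queue, the mean interval between the fronts which a car meets up to time $T$ is
at least $\ln T-2\ln\ln T-O(1)$ relaxation times, and the coefficient of $\ln T$
is optimal. Apart from intervals shorter than $1/T$, the deviations of all these
fronts from the exact solution add up to only $O(\ln^2T)$ per car. Corresponding
laws hold behind a randomly driven head car. The proof rests on an exact
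Jacobian formula, which shows that car following expands volume in the space of
switching times.
\end{abstract}

A line of cars obeying a deterministic rule can split into jams and freely
moving groups. For the Optimal Velocity (OV) model \cite{ov} with a step
function, Sugiyama and Yamada \cite{sy} solved the two fronts of an infinitely
wide jam. Their simulations indicate that the resulting delay and hysteresis
loop are independent of the initial condition. Later work has constructed
further travelling solutions and treated special perturbations
\cite{niib,hm,im}. Here we study the initial value problem itself, with any
number of interacting and merging jams, and without assuming closeness to a
known solution. We prove that the clusters must widen, find the optimal general
rate, and show that the fronts of \cite{sy} are selected. The results are the
statements (A)--(D) below.

The cars $n=1,\dots,N$ obey
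\begin{equation}
\ddot x_n=a\{v_{max}\,\theta(x_{n-1}-x_n-d)-\dot x_n\},\qquad 0\le t\le T,
\end{equation}
where $\theta$ is the unit step. We take $1/a$ and $v_{max}/a$ as the units of
time and length, and put $h_n=x_{n-1}-x_n-d$ and $u_n=\theta(h_n)$. The head car
obeys $\ddot x_0=u_0-\dot x_0$ with a prescribed signal $u_0(t)\in\{0,1\}$. Then
\begin{equation}
\ddot h_n+\dot h_n=u_{n-1}-u_n. \label{eq:h}
\end{equation}
The initial velocities lie in $[0,1]$, and (\ref{eq:h}) preserves
$|\dot h_n|\le1$. The solution of \cite{sy} has the headways $d\pm b_*$ and the
delay $\tau=2b_*\simeq1.594$, where $b_*$ is the positive root of $b=1-e^{-2b}$.

We make two assumptions, with an arbitrary constant $M\ge1$.

\noindent
i) Given $u_0$ and the initial states of the cars $0,\dots,n-1$, the pair
$(h_n(0),\dot h_n(0))$ has a density at most $M$, and $|h_n(0)|\le M$.

\noindent
ii) The probability that $u_0$ switches exactly $K$ times, in
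$ds_1,\dots,ds_K$, is at most $M^Kds_1\cdots ds_K$.

\noindent
For example, i) holds for any configuration with bounded headways after an
arbitrarily small independent uniform noise is put on the positions and
velocities. Assumption ii) holds if the head car never switches, or if it
switches at Poisson times. Below, $C$ and $c$ denote positive constants which
depend only on $M$.

We begin with a single car and drop its index. Let $\tilde u$ be the signal of
its leader, the car just ahead, with switches at $s_1<\dots<s_{\tilde K}$. We
call the zeros $t_1<\dots<t_K$ of $h$ the {\em fronts} met by the car, and put
$t_0=0$. {\em Phase} $k$ is the interval $(t_{k-1},t_k)$. Its length is
$\ell_k$, and $b_k=|\dot h(t_k)|$.

Within a phase, $g=|h|$ satisfies $\ddot g+\dot g=-1_E$, where $E$ is the part
of the phase on which $\tilde u\ne u$. Let $g_0,y$ be the values of $g,\dot g$
at the start, and let $z=b_k$ and $\ell=\ell_k$. For $k\ge2$ we have $g_0=0$ and
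$y=b_{k-1}$. Integration against $1$ and $e^{t-t_k}$ gives
\begin{equation}
g_0+y+z=|E|,\qquad z+ye^{-\ell}=I,\qquad\mbox{where } I=\int_Ee^{t-t_k}dt .
\label{eq:ph}
\end{equation}
For $k\ge2$ the set $E$ is therefore not empty, and $\tilde u$ has opposite
values on the sets $E$ of successive phases. Hence
\begin{equation}
F=\tilde K+2-K\ge0. \label{eq:F}
\end{equation}

So fronts cannot accumulate, and the motion is unique unless it reaches
$h=\dot h=0$. Until then the flow in the $(h,\dot h)$ plane is one-to-one and
multiplies areas by $e^{-t}$, because the vector field has divergence $-1$ and
its normal component is continuous across $h=0$. An orbit which reaches the
origin lies, at a slightly earlier rational time, on one of the two curves that
lead to the origin under the forces $\pm1$. Such orbits thus start from a null
set. The same is true of orbits with a front at one of the times $0,s_j,T$. We
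discard these null sets.

We call a phase $k\ge2$ {\em plain} if the leader switches exactly once in it,
and $E$ extends from this switch to $t_k$. The delay of the front is then $y+z$,
and $I=1-e^{-y-z}$. The ideal case of \cite{sy} is a plain phase with
$\ell=\infty$ and $y=z=b_*$. Accordingly, we define the {\em defect} of front
$k$ by
\begin{equation}
\delta_k=\min\{1,\ |b_{k-1}-b_*|+|b_k-b_*|+e^{-\ell_k}\}
\end{equation}
if phase $k$ is plain, and by $\delta_k=1$ otherwise. With the convention
$b_0=1$, we also put
\begin{equation}
\xi_k=\frac{b_{k-1}}{b_k}\,e^{-\ell_k},\qquad
\Lambda=\sum_{k=1}^K\ln(1+\xi_k). \label{eq:xi}
\end{equation}

\medskip
First, we show that the passage from the leader to the follower expands volume
by a factor $e^\Lambda$. The two cars may switch different numbers of times, so
we must choose the coordinates with care.

Call front $k$ {\em prompt} if $\tilde u\ne u$ just before $t_k$, and {\em late}
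otherwise. Let $[\alpha_k,\beta_k]$ be the smallest closed interval containing
the set $E$ of phase $k$. To each phase $k\ge2$ we assign two {\em dependent}
variables. The left one is $\alpha_k$ if $\alpha_k>t_{k-1}$, and $y$ otherwise.
The right one is $\beta_k$ if $\beta_k<t_k$, and $z$ otherwise. Table
\ref{tbl} shows that no variable is assigned twice. In phase 1 we use the same
rule if $I\ge e^{-\ell_1}$ (case 1), and we take $g_0,y$ as the dependent
variables otherwise (case 2).

\begin{table}[htb]
\caption{The dependent variables on the two sides of front $k$.\label{tbl}}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
front $k$ & $\beta_k$ & $\alpha_{k+1}$ & right, phase $k$ & left, phase $k+1$\\
\hline\hline
prompt & $t_k$ & one of the $s_j$ & $b_k$ & $\alpha_{k+1}$\\ \hline
late & one of the $s_j$ & $t_k$ & $\beta_k$ & $b_k$\\ \hline
\end{tabular}
\end{center}
\end{table}

Among the two initial values, the $b_k$ and the $s_j$, exactly $F$ variables are
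not dependent. We call them {\em spare}. The spare variables other than switches
are among the initial $g_0,y$ and $b_1,b_K$, so they range over a box of volume
at most $2M$. Which of them are spare is determined by $K$ and a {\em label},
which records $u(0)$, $\tilde u(0)$, the case, and the types of the fronts $1$
and $K$. There are at most 32 labels. We claim the following.

\smallskip
{\em For fixed $\tilde K$, $K$ and label, the map
$\Psi:(h(0),\dot h(0),s_1,\dots,s_{\tilde K})\mapsto(t_1,\dots,t_K,\mbox{spare
variables})$ is one-to-one, and}
\begin{equation}
|\det D\Psi|\ge\tfrac13\,e^\Lambda. \label{eq:jac}
\end{equation}

For $K=0$ this is trivial. Otherwise let
$G_k=(g_0+y+z-|E|,\ z+ye^{-\ell}-I)$ for phase $k$, so that (\ref{eq:ph}) is a
system $G=0$ of $2K$ equations. Locally the order of all $s_j$ and $t_k$ is
fixed and $G$ is smooth. By the implicit function theorem,
\[
|\det D\Psi|=
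\frac{|\det\partial G/\partial(\mbox{dependent variables})|}
     {|\det\partial G/\partial(t_1,b_1,\dots,t_K,b_K)|}.
\]
The matrix in the denominator is block triangular. Its $k$-th diagonal block has
the columns $(-\chi,z-\chi)$ and $(1,1)$, where $\chi=1$ for a prompt front and
$\chi=0$ for a late one. So the denominator is $\prod b_k$.

In the numerator, neighbouring phases are coupled only through $b_k$, which is
assigned to at most one of them. Of the blocks $(k,k+1)$ and $(k+1,k)$ one
therefore vanishes, and the determinant is the product of the diagonal ones.
Whichever variables the rule selects, the columns of the diagonal block are
$(1,e^{\alpha_k-t_k})$ and $\pm(1,e^{\beta_k-t_k})$. Thus phase $k\ge2$
contributes exactly the factor
\begin{equation}
\frac{e^{\beta_k-t_k}-e^{\alpha_k-t_k}}{b_k}\ \ge\ \frac I{b_k}=1+\xi_k .
\end{equation}
The block of phase 1 has a determinant of modulus at least $I$ in case 1, and
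$e^{-\ell_1}$ in case 2. Since $b_1\le I+e^{-\ell_1}$, we have
$\max(I,e^{-\ell_1})\ge(b_1+e^{-\ell_1})/3$. This proves (\ref{eq:jac}).

Suppose next that two inputs have the same image, and mark the second by primes.
Their intermediate fronts may have different types. Consider a phase $k\ge2$, or
$k=1$ in case 1. Its spare switches are the end points of the gaps of $E$ in
$[\alpha,\beta]$. The two inputs thus have the same gaps, and also the same
$g_0$. Let $\mu_k$ be the signed measure with density
$1_{[\alpha,\beta]}-1_{[\alpha',\beta']}$, mass $y'-y$ at $t_{k-1}$ and mass
$z'-z$ at $t_k$. By (\ref{eq:ph}) it annihilates $1$ and $e^t$.

If $\mu_k\ne0$, it changes sign at least twice. Indeed, with at most one change,
at $t^*$ say, the test function $e^t-e^{t^*}$ shows that $\mu_k$ is concentrated
at $t^*$, and the test function $1$ shows that it vanishes. (This is the
standard argument for Tchebycheff systems \cite{ks}.) From left to right, the
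pieces of $\mu_k$ have the signs of
\[
y'-y,\qquad\alpha'-\alpha,\qquad\beta-\beta',\qquad z'-z .
\]
Put $A_k=(y'-y)(\alpha'-\alpha)$ and $B_k=(\beta-\beta')(z'-z)$. We conclude
that $A_k\ge0$ implies either $\mu_k=0$ or $B_k<0$.

If $\mu_k=0$, then $b_k=b_k'$ and $A_{k+1}=0$. If $B_k<0$, we may suppose that
$\beta_k'<\beta_k$ and $b_k'<b_k$. The primed front is then late, so
$\alpha_{k+1}'=t_k\le\alpha_{k+1}$. Hence $A_{k+1}\ge0$ and $\mu_{k+1}\ne0$,
which gives $B_{k+1}<0$, and eventually $B_K<0$. But $B_K=0$, because the last
front is either prompt for both inputs or has a spare $b_K$. So all $\mu_k$
vanish from the first phase with $A_k=0$ on.

In case 1 we have $A_1=0$, since either $\alpha_1=\alpha_1'=0$ or $y$ is spare.
In case 2 we have $A_2=0$ for the same reason, or else $K=1$ and $b_1$ is spare.
Then $b_1=b_1'$, all switches in phase 1 are spare, and (\ref{eq:ph}) determines
the initial values. The switches after $t_K$ are spare as well. The two inputs
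therefore coincide, and the claim is proved.

\medskip
Next, we apply this expansion to the whole queue. Let $\nu$ be the measure on
signals obtained by summing the Lebesgue measure on $\{0<t_1<\dots<t_K<T\}$ over
$K$ and over the initial value. Its total mass is $2e^T$. Let
$0<\epsilon\le1$. A list of $f\le F$ spare switches ranges over the volume
$T^f/f!$, and $\epsilon^F\le\epsilon^f$. Changing variables by $\Psi$, and
summing over $f$, $K$ and the labels, we get for every $\Phi\ge0$
\[
\int\nu(d\tilde u)\int_{-M}^M\!dh(0)\int_{-1}^1\!d\dot h(0)\;
e^\Lambda\epsilon^F\,\Phi(u)\ \le\ 192M\,e^{\epsilon T}\int\Phi\,d\nu .
\]
We restore the car index, and allow a value $\epsilon_j$ for each car $j$. Starting
from ii) and using i) at each step, we obtain by induction on $n$
\begin{equation}
\Ex\Bigl[M^{-K_0}\Phi(u_n)\prod_{j=1}^ne^{\Lambda_j}\epsilon_j^{F_j}\Bigr]
\le(192M^2)^n\,e^{T\sum_j\epsilon_j}\int\Phi\,d\nu . \label{eq:mom}
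\end{equation}

Let $N,T\ge3$, and put
\[
S=\min(N,T),\qquad Q=\max(N,T)=NT/S .
\]
By ii), $\Ex e^{K_0}\le2e^{eMT}$, so $K_0\le CQ$ except with probability
$e^{-Q}$. By (\ref{eq:F}), $\sum F_n\le K_0+2N$. We take $\Phi=1$ and
$\epsilon_j=1/S$ in (\ref{eq:mom}) and use Markov's inequality. With probability
at least $1-2e^{-Q}$,
\begin{equation}
\sum_{n=1}^N(\Lambda_n+F_n)\le CQ\ln S. \label{eq:bud}
\end{equation}

\medskip
Now we draw three deterministic consequences. The first concerns the total
number of fronts $\KK=\sum_{n=1}^NK_n$ and their mean interval $L=NT/\KK$. For
each car the amplitudes in (\ref{eq:xi}) telescope:
$\sum_k\ln\xi_k=-t_K-\ln b_K\ge-T$. The function $\ln(1+e^x)$ is convex and
increasing, so Jensen's inequality gives
\[
\sum_n\Lambda_n\ge\KK\ln(1+e^{-L})\ge\frac{NT}{2L}\,e^{-L}.
\]
If $L\le\ln S$, this and (\ref{eq:bud}) give $e^{-L}\le C\ln^2S/S$. In any case,
\begin{equation}
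L\ge\ln S-2\ln\ln S-C. \label{eq:A}
\end{equation}

The second concerns the number $W(t)$ of cluster boundaries, that is, of cars
with $u_n(t)\ne u_{n-1}(t)$. Let
\[
\psi(z)=-\ln(1-z)-z=\frac{z^2}2+\frac{z^3}3+\cdots .
\]
Then $\psi(b_*)=b_*$, and $\psi(z)\le z^2$ for $z\le1/2$. Since $\psi(z)/z^2$
increases, $\ln(\psi(z)/b_*)$ has the same sign as $\ln(z/b_*)$ and at least
twice its modulus. For $k\ge2$, (\ref{eq:ph}) and $I\le1-e^{-|E|}$ give
$\psi(b_k)\le b_{k-1}$. The positive part of $\ln(b_k/b_*)$ is thus at least
halved in each phase, and $\sum_k(b_k-b_*)_+\le2\ln(1/b_*)<1/2$. We add up the
first equation of (\ref{eq:ph}) over the phases, and use $g+\dot g\ge-1$ at time
$T$ for the unfinished one. The result is
\begin{equation}
\int_0^TW\,dt\le\tau\KK+(M+3)N. \label{eq:B}
\end{equation}

The third concerns the defects of one car. Call a phase {\em good} if it is
plain and $\xi_k\le1/40$. We count the other phases. At most $F/2$ phases
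$k\ge2$ have a gap in $E$. In a phase without a gap which follows a late front,
$E$ is an initial interval of length $r=y+z\le\min(\ell,2)$, and (\ref{eq:ph})
reads $ze^\ell+y=e^r-1$. Hence
\[
z=\frac{e^r-1-r}{e^\ell-1}\le1-\frac r{e^r-1}\le\frac r2,\qquad
\xi_k=\frac y{ze^\ell}\ge\frac r{2(e^r-1)}>\frac17 .
\]
So there are at most $C(1+F+\Lambda)$ late fronts. A phase without a gap between
two prompt fronts is plain. It follows that at most $C(1+F+\Lambda)$ phases are
not good. The same bound holds for the number of maximal runs of good phases.

In a plain phase, $Z=z(1+\xi_k)$ equals $1-e^{-y-z}$. This means that
\begin{equation}
\psi(Z)=y-z\xi_k=y(1-e^{-\ell}). \label{eq:pl}
\end{equation}
We distinguish two kinds of good phase.

\noindent
(a) Let $y\ge1/20$. Then $e^{-\ell}\le20\xi_k\le1/2$. With
$\lambda_k=|\ln(b_k/b_*)|$, (\ref{eq:pl}) gives
\begin{equation}
\lambda_k\le\tfrac12\lambda_{k-1}+21\xi_k . \label{eq:con}
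\end{equation}
As $\lambda_{k-1}\le\ln(20b_*)$, this implies $\lambda_k\le\ln(20b_*)$, so
$z\ge1/20$. The rest of the run is therefore of kind (a). Since
$\delta_k\le\lambda_{k-1}+\lambda_k+20\xi_k$, its defects add up to at most
$C+C\sum\xi_k$, where the sum is over the run.

\noindent
(b) Let $y<1/20$. Then $z\ge2y$, because $z<2y$ would give
$\psi(Z)+z\xi_k\le9y^2+y/20<y$. If moreover $1-e^{-\ell}\ge\sqrt y$, then
(\ref{eq:pl}) gives $Z\ge y^{3/4}$, and so $z\ge y^{7/8}$. We call such a phase
{\em fast}. It reduces $D_k=\ln(1/b_k)\ge0$ by at least one eighth. We note that
$D_0=0$ and $D_k-D_{k-1}=\ell_k+\ln\xi_k$ in every phase. So the increases of
$D_k$, and hence also its decreases, add up to at most $T+\Lambda$.

Let $\sigma\ge2$. By the doubling, a run has at most $C\ln\sigma$ phases of kind
(b) with $y\ge\sigma^{-4}$. Those with $y<\sigma^{-4}$ and $\ell\ge1/\sigma$ are
fast. A run has at most $C\ln\sigma$ fast phases with $D_{k-1}\le\sigma^2$, and
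all runs together have at most $8(T+\Lambda)/\sigma^2$ other fast phases.
Collecting the terms, we obtain
\begin{equation}
\sum_{k:\ \ell_k\ge1/\sigma}\delta_k\le C(1+F+\Lambda)\ln\sigma+CT/\sigma^2 .
\label{eq:C}
\end{equation}
We put $\sigma=S$, sum over the cars and use (\ref{eq:bud}). Together with
(\ref{eq:A}) and (\ref{eq:B}), this proves the main result.

\begin{quote}\em
Assume i) and ii), let $N,T\ge3$, and put $S=\min(N,T)$. The following hold with
probability at least $1-2e^{-\max(N,T)}$.

(A) The mean interval between fronts satisfies
\[
NT/\KK\ \ge\ \ln S-2\ln\ln S-C .
\]

(B) The mean density of cluster boundaries satisfies
\[
\frac1{NT}\int_0^TW\,dt\ \le\ \frac{\tau+o(1)}{\ln S}\qquad(S\to\infty).
\]

(C) The defects of all fronts of all cars with $\ell_k\ge1/S$ add up to at most
$CNT\ln^2S/S$.
\end{quote}

For $N\ge T$, statement (C) says that the total defect per car is $O(\ln^2T)$,
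although a car may meet of the order of $T/\ln T$ fronts. In a phase omitted from
(C) the velocity changes by less than $1/S$. For $T\ge N$ the same laws hold with
the length of the queue in place of time.

The defect also controls the orbit in the plane of headway and velocity. Take a
plain phase with $u=1$, and measure $t$ from its start. The initial velocity
$v$ is at most $e^{-\ell_{k-1}}\le\delta_{k-1}$. Until the leader switches, we
have $h=y(1-e^{-t})$ and $\dot x=1-(1-v)e^{-t}$. Afterwards $h$ stays in $[0,y]$
and returns to $0$, while $1-\dot x\le e^{2-\ell_k}$. So $(h,\dot x)$ follows the
polygon $(0,0)\to(b_*,1)\to(0,1)$ within $C(\delta_{k-1}+\delta_k)$. A phase with
$u=0$ likewise follows $(0,1)\to(-b_*,0)\to(0,0)$. These are the two halves of
the hysteresis loop of \cite{sy}.

The closest rigorous work is that of Ikeda and Miyaji \cite{im}. They construct
heteroclinic, homoclinic and long periodic waves for step and steep OV
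functions, and their isolated step fronts are the case $\ell=\infty$ of
(\ref{eq:pl}). Their theorems concern the existence of these waves, not the
evolution of general data. Helbing and Moussaid \cite{hm} follow a single
perturbation of the step model by an approximate iteration. Slow merging of jams
was studied numerically in \cite{okw}, and Yang et al.\ \cite{yang} measured
merging times exponential in the cluster size. A logarithmic law is then
expected, as in the kink dynamics of Kawasaki and Ohta \cite{ko}; see \cite{er}
for rigorous kink annihilation in the Ginzburg--Landau equation. The method of
Kohn and Otto \cite{kohn} shows for certain gradient flows that coarsening cannot be too
fast, whereas (A) shows that it cannot be too slow.

A bound in this direction cannot hold for all data. For every $\ell>0$ the
equation $r(1+e^{-\ell})=2(1-e^{-r})$ has a root $r\in(0,\ell)$. Then $y=z=r/2$
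solves (\ref{eq:ph}) for a periodic train of plain phases of length $\ell$,
which never coarsens.

The results carry over to a long circuit. Let car $0$ follow car $N$, and assume
i) for the cars $1,\dots,N$. We compare any solution on the circuit with the
solution $h_n$ on the open lane which has the same initial data and a constant
$u_0$. Put $T_0=0$ and $T_n=\min\{T,\ T_{n-1}+|h_n(T_{n-1})|\}$. Since
$|\dot h_n|\le1$, induction shows that the two signals of car $n$ agree before
$T_n$. Given the cars ahead, $T_{n-1}$ is fixed and $(h_n,\dot h_n)(T_{n-1})$ has
a density at most $Me^T$. Hence $|h_n(T_{n-1})|\ge e^{-T}/(8M)$ with conditional
probability at least $1/2$. The first $n$ with $T_n=T$ therefore has a mean of
at most $CTe^T$, and all cars behind it move as on the open lane. So (A)--(C)
hold on the circuit after omitting a fraction of the cars which tends to zero
as $N\to\infty$ at fixed $T$.

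\medskip
Finally, we check that the coefficient of $\ln S$ in (A) is optimal. Let
$\eta>0$ be small, $T$ large and $N\ge T^2$, and let the head car move with
velocity 1. Divide the cars into blocks $jR<n\le(j+1)R$, $j=0,1,\dots$, where
$R$ is an integer with
\[
R\tau=(1+\sqrt\eta)\ln T+O(1).
\]
Choose the initial values independently and uniformly, with $|h_n-b_*|\le\eta$
and $\dot x_n\in[1-\eta,1]$ in even blocks, and with $|h_n+b_*|\le\eta$ and
$\dot x_n\in[0,\eta]$ in odd blocks. Then i) and ii) hold with $M=1/(2\eta^2)$.
We show by induction on $n$ that, up to time $T$, the fronts of a car are at
least $\ln T$ apart, and that the last car of a block has no front before
$\ln T$. The $O$-constants here do not depend on $\eta$.

Block 0 never switches. The first car of any other block starts with
$\tilde u\ne u$ and $\dot g=-1+O(\eta)$. It creates a front before time 1, with
$b_1=1-O(\eta)$. Every other car waits for the first switch of its leader, and by
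(\ref{eq:ph}) follows it with the delay $\tau+O(\eta)$ and with
$b_1=b_*+O(\eta)$. Each later switch of a leader is followed within time 2, since
$g+\dot g$ starts at $y\le1$, falls at unit rate on $E$, and stays above $-1$.
All later phases are therefore plain, with $\ell\ge\ln T-2$. By (\ref{eq:pl}) and
(\ref{eq:con}) we get successively $\xi_k=O(1/T)$ and
\[
\lambda_k=O(2^{-k}\eta+1/T),
\]
where $\eta$ is replaced by $1$ for the first car of a block.

All delays exceed 1, so a front passes at most $T$ cars before time $T$. The
front created in block $j$ is the $k$-th front of the cars in block $j+k-1$.
Adding its delays, we find that it reaches car $n$ at the time
\[
(n-jR)\tau+O(\eta R+1).
\]
Since $R\tau-O(\eta R+1)\ge\ln T$, the induction closes. Each car $n\ge T$ meets
$T/(R\tau)+O(1)$ fronts, so $NT/\KK\le(1+2\sqrt\eta)\ln T$. Thus no coefficient
larger than 1 is valid in (A) for all $M$.

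\medskip
It remains to discuss the proportion of defective fronts. Statement (C) is an
absolute bound, and i) and ii) allow flows with no jam at all. When the head
car keeps producing jams, the proportion also tends to zero, in the following
averaged sense.

\begin{quote}\em
(D) Assume i), and let the head car switch at Poisson times of rate
$\rho\in(0,M]$. Let $K_n'$ be the number of fronts of car $n$ with
$\ell_k\ge1/(n+1)$, and let $\Delta_n$ be the sum of their defects. Then
\[
\lim_{N\to\infty}\ \limsup_{T\to\infty}\
\frac{\sum_{n=1}^N\Ex\Delta_n/\ln(n+1)}{\sum_{n=1}^N\Ex K_n'/\ln(n+1)}=0 .
\]
\end{quote}

In the proof, constants may depend on $\rho$, and $T$ is so large that terms
depending only on $N$ are absorbed in $CT$. In particular $\Ex K_n\le CT$ by
(\ref{eq:F}). Put $m_n=\Ex(\Lambda_n+F_n)$. We use (\ref{eq:mom}) with $\Phi=1$
and $\epsilon_j=(j+1)^{-2}$, apply Jensen's inequality, and sum
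$\sum F_j\ln(j+1)$ by parts. This gives
\begin{equation}
\sum_{j=1}^nm_j\le CT+C\sum_{j=1}^{n}\frac{\Ex K_j}{j+1}\le CT\ln(n+1).
\label{eq:m}
\end{equation}

We show that the {\em short} phases, with $\ell<1/(n+1)$, can be removed from the
middle sum. A short good phase is of kind (b). Each run has at most $C\sqrt n$ of
them with $y\ge e^{-\sqrt n}$. Among the others at most
$8(T+\Lambda_n)/\sqrt n$ are fast, and the rest have
$\ell<\gamma=2e^{-\sqrt n/2}$. To count these, we take
$\Phi=\prod_k\phi(\ell_k)$ in (\ref{eq:mom}), where
$\phi=1+1_{(0,\gamma)}/(4\gamma)$. Since
$\int_0^\infty\phi(\ell)e^{-4\ell}d\ell\le1/2$, we have
$\int\Phi\,d\nu\le4e^{4T}$. Jensen's inequality gives
$\Ex\ln\Phi(u_n)\le CT\ln(n+1)$, and each phase shorter than $\gamma$ adds at
least $c\sqrt n$ to $\ln\Phi$. Altogether,
\[
\Ex(K_n-K_n')\le C\sqrt n\,(1+m_n)+CT\ln(n+1)/\sqrt n .
\]
By (\ref{eq:m}), $\sum m_n/\sqrt n\le CT$, and so
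$\sum\Ex(K_n-K_n')/(n+1)\le CT$. From (\ref{eq:m}) and from (\ref{eq:C}) with
$\sigma=n+1$ we now get
\begin{equation}
\sum_{n=1}^N\frac{\Ex\Delta_n}{\ln(n+1)}\le CT+C\sum_{n=1}^N\frac{\Ex K_n'}{n+1}.
\label{eq:num}
\end{equation}

For the denominator we note that $|h_j+\dot h_j|\le M+1$, because $g+\dot g$ does
not increase within a phase and stays above $-1$. By (\ref{eq:h}), the integral
of $u_0-u_n$ over any interval has modulus at most $2n(M+1)$. Cut $[0,T]$ into
windows of length $H=C_1n$, with a large constant $C_1$. In a given window the
head car spends at least $H/3$ in each state with probability at least $1/2$.
Car $n$ then spends at least $H/4$ in each state. So either the window contains
a front counted in $K_n'$, or short phases cover a quarter of it. The total
length of the short phases is at most $K_n/(n+1)$, whose mean is at most $CT/n$.
Hence $\Ex K_n'\ge cT/n$ for large $n$, and the denominator in (D) is at least
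$cT\ln\ln N$ for large $N$. For any $n_0\ge3$, the right side of (\ref{eq:num})
is at most $CT\ln n_0$ plus $C(\ln n_0)/n_0$ times this denominator. Letting
$N\to\infty$ and then $n_0\to\infty$ proves (D).

\medskip
In summary, car following in the step model expands the volume of switching
times, and the available volume is finite. Random data must therefore develop
wide clusters, for which the expansion is weak. In a long queue the mean cluster
up to the physical time $T$ contains at least $(1-o(1))\ln(aT)/1.594$ cars. In
the sense of (C) and (D), its fronts have the delay, the headways and the
hysteresis loop found in \cite{sy}. The rate is optimal over the class of data
considered. We have not proved a matching upper bound on the cluster size for
each individual distribution, nor convergence to a single jam on a circuit of
fixed length.

\begin{thebibliography}{99}
\bibitem{ov} M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama,
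{\em Phys. Rev.} E {\bf 51}, 1035 (1995).
\bibitem{sy} Y. Sugiyama and H. Yamada, arXiv:patt-sol/9606001;
{\em Phys. Rev.} E {\bf 55}, 7749 (1997).
\bibitem{niib} K. Nakanishi, K. Itoh, Y. Igarashi and M. Bando,
{\em Phys. Rev.} E {\bf 55}, 6519 (1997).
\bibitem{hm} D. Helbing and M. Moussaid, arXiv:0807.4006.
\bibitem{im} K. Ikeda and T. Miyaji, arXiv:2605.15629.
\bibitem{ks} S. Karlin and W. J. Studden, {\em Tchebycheff Systems}
(Interscience, New York, 1966).
\bibitem{okw} G. Orosz, B. Krauskopf and R. E. Wilson,
{\em Physica} D {\bf 211}, 277 (2005).
\bibitem{yang} B. Yang, X. Xu, J. Z. F. Pang and C. Monterola, arXiv:1407.3177.
\bibitem{ko} K. Kawasaki and T. Ohta, {\em Physica} A {\bf 116}, 573 (1982).
\bibitem{er} J.-P. Eckmann and J. Rougemont,
{\em Commun. Math. Phys.} {\bf 199}, 441 (1998).
\bibitem{kohn} R. V. Kohn and F. Otto,
{\em Commun. Math. Phys.} {\bf 229}, 375 (2002).
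\end{thebibliography}
\end{document}
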